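\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\sign}{\operatorname{Sign}}

\begin{document}

\title[$L^1$-Comparison via an Obstacle Problem]
{$L^1$-Comparison for Hele-Shaw Flow with Linear Drift via an Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Igbida's $L^1$-comparison and contraction principles
for weak solutions of the two-phase Hele-Shaw flow with a Sobolev drift, a
source term and mixed Dirichlet--Neumann boundary conditions. The difference of
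two solutions is tested against the solution of a double obstacle problem. The
diffusion term then has the right sign, and the drift term is handled by
Rellich's identity. No renormalization, commutator estimate, entropy inequality
or doubling of variables is used. The argument also removes the additional
hypothesis on the drift near the boundary made in the original theorem.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction and main contributions}

Given a bounded open set $\Omega\subset\R^N$, a velocity field $V$ and a source
$f$, consider the problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\partial_t u-\Delta p+\nabla\cdot(uV)=f,\quad u\in\sign(p)
   &\text{in }Q:=(0,T)\times\Omega,\\[2pt]
p=0&\text{on }(0,T)\times\Gamma_D,\\[2pt]
(\nabla p-uV)\cdot\nu=0&\text{on }(0,T)\times\Gamma_N,
\end{array}\right.
\end{equation}
where $\sign(r)=r/|r|$ for $r\ne0$ and $\sign(0)=[-1,1]$. The density $u$ is
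transported by $V$, and the pressure $p$ enforces the constraint $|u|\le1$. The
main theorem of Igbida \cite[Theorem 1]{Ig} is an $L^1$-comparison principle
for the weak solutions of \eqref{pb}. Our purpose is to give a simpler proof
of it.

The differences $w=u_1-u_2$ and $q=p_1-p_2$ of two solutions satisfy a linear
equation, and $wq\ge0$. One would like to test this equation with the indicator
of $[w>0]$. That function maximizes $\int w\xi$ under the constraint
$0\le\xi\le1$, but it is not in $H^1$. We test instead, at each time, with a
maximizer $\ph$ of
\[
\int_\Omega w\,\xi-\frac{\eps^2}2\int_\Omega|\nabla\xi|^2,
\qquad 0\le\xi\le1,\quad \xi=0\text{ on }\Gamma_D .
\]
Formally, $-\eps^2\Delta\ph=w\,1_{[0<\ph<1]}$, and the three terms of the
equation behave as follows.
\begin{itemize}
\item The term $\int\ph\,\partial_tw$ is the time derivative of the maximal
value, and this value tends to $\int w^+$ as $\eps\to0$.
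\item The diffusion term $\int q\,\Delta\ph$ is nonpositive, because $wq\ge0$.
\item The drift term $\int wV\cdot\nabla\ph$ equals
$-\eps^2\int\Delta\ph\;V\cdot\nabla\ph$. An integration by parts bounds it by
$C\int|DV|\,\eps^2|\nabla\ph|^2$, which tends to $0$. The boundary term has the
right sign because $V$ points outward.
\end{itemize}
Two lemmas make this rigorous. The only regularity theory they use is the
classical local estimate for Poisson's equation.

\subsection{Motivation and related works}

The one-phase version of \eqref{pb} is the model of congested crowd motion of
Maury, Roudneff-Chupin and Santambrogio \cite{MRS}. Where $p$ vanishes, it
reduces to the continuity equation with a Sobolev field, studied by DiPerna and
Lions \cite{DL}. For degenerate diffusion, the standard route to
$L^1$-contraction is the doubling of variables, as developed by Otto \cite{Ot}
and Carrillo \cite{Ca}.

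The argument of \cite{Ig} combines the two theories. It passes through
inequalities for $p^\pm$, a renormalized formulation based on the commutator
lemma, entropy inequalities, a doubling of time and space, a local Kato
inequality, and a cut-off at the boundary. The later papers \cite{Ig2,IKM}, on
porous medium flow and on reaction terms, rely on doubling or on the approach
of \cite{Ig}. Under stronger assumptions on the drift, uniqueness for one-phase
problems was proved by Di Marino and M\'esz\'aros \cite{DM} (monotone fields,
Wasserstein distance) and by David and Schmidtchen \cite{DS} (smoother fields,
duality).

Several ideas below have precedents. The closest in structure is \cite{DM},
where a supremum, the Kantorovich dual problem, is differentiated along two
solutions, and its maximizer is shown to pair with the pressure with a sign.
Seis \cite{Se} used transport distances to prove uniqueness for the continuity
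equation without renormalization. Our functional is a Moreau--Yosida
regularization of $\int w^+$ in $H^{-1}$ (see \cite{Br} for this notion), and
smoothing $w$ by an elliptic problem recalls the uniqueness proof of Br\'ezis
and Crandall \cite{BC}. The bound on $\Delta\ph$ is an inequality of
Lewy--Stampacchia type \cite{LS}, and the integration by parts is Rellich's
\cite{Re}; both are proved here. We have not seen this obstacle problem used as
a source of test functions for $L^1$-contraction.

\subsection{Plan of the paper}

Section \ref{Sprem} fixes the assumptions and the notion of solution. Section
\ref{Smain} contains the theorem and its complete proof, and Section \ref{Srem}
contains some comments. The Appendix, which is not needed for regular
partitions of the boundary, extends the theorem to arbitrary measurable ones.

\subsection{Preliminaries, remarks and main assumptions}\label{Sprem}

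The set $\Omega$ is bounded, open and of class $\C^2$, with outward unit normal
$\nu$. As in \cite{Ig}, $\partial\Omega=\Gamma_D\cup\Gamma_N$ is a regular
partition. Of this regularity we use only that the interface is negligible:
\begin{equation}\label{HS}
\HH(S)=0,\qquad S:=\overline{\Gamma_D}\cap\overline{\Gamma_N}.
\end{equation}
(The word ``regular'' is not defined in \cite{Ig}. By the Appendix, the result
does not depend on how it is read.) The drift satisfies, in the sense of traces,
\begin{equation}\label{HV}
V\in W^{1,2}(\Omega)^N,\qquad V\cdot\nu\ge0\text{ on }\Gamma_D,\qquad
V\cdot\nu=0\text{ on }\Gamma_N .
\end{equation}
We write $H^1_D(\Omega)$ for the functions of $H^1(\Omega)$ whose trace vanishes
on $\Gamma_D$. The graph $\sign^+$ equals $0$ on $(-\infty,0)$, $[0,1]$ at $0$,
and $1$ on $(0,\infty)$. We set $\tau(r)=\min(r^+,1)$. Constants $C$ depend
only on $\Omega$ and $V$.

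\begin{definition}[Notion of solution, \cite{Ig}]
Let $f\in L^1(Q)$. A weak solution of \eqref{pb} is a couple
$(u,p)\in L^\infty(Q)\times L^2(0,T;H^1_D(\Omega))$ such that $u\in\sign(p)$
a.e.\ and, for every $\xi\in H^1_D(\Omega)\cap L^\infty(\Omega)$,
\[
\frac d{dt}\int_\Omega u\,\xi+\int_\Omega(\nabla p-uV)\cdot\nabla\xi
=\int_\Omega f\,\xi\quad\text{in }\D'(0,T).
\]
If also $u\in\C([0,T),L^1(\Omega))$, we call $u$ a solution with initial datum
$u(0)$.
\end{definition}

We shall use two classical facts, valid for $0<r\le r_0(\Omega)$.

\smallskip
\noindent\emph{Normal coordinates.} The map $(y,s)\mapsto y-s\nu(y)$ is a
diffeomorphism from $\partial\Omega\times(0,r)$ onto
$D_r:=\{x\in\Omega: d(x,\partial\Omega)<r\}$, with Jacobian $1+O(r)$. A ball of
radius $r$ meets $\partial\Omega$ in a connected or empty set. The trace
inequality on the surfaces $s=\text{const}$ gives
\begin{equation}\label{strip}
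\int_{D_r}|V|^2\le Cr .
\end{equation}

\noindent\emph{Gradient estimate.} Let $x\in\overline\Omega$, and let
$\ph\in H^1(\Omega)$ be bounded with bounded Laplacian. Suppose that, on the
possibly empty set $\partial\Omega\cap B(x,r)$, either $\ph=0$ throughout, or
$\partial_\nu\ph=0$ throughout in the weak sense. Then $\ph$ is of class $H^2$,
and $\C^1$ up to the boundary, in $\Omega\cap B(x,r/2)$, and
\begin{equation}\label{grad}
r|\nabla\ph(x)|\le C\big(\|\ph\|_\infty+r^2\|\Delta\ph\|_\infty\big).
\end{equation}
This is the local $W^{2,m}$ regularity, $m>N$, for the Dirichlet or Neumann
Laplacian (\cite{ADN}, \cite[Chapter 2]{Gr}), followed by Morrey's inequality.
It is applied in the dilated sets $(\Omega-x)/r$, which are uniformly of class
$\C^2$.

\section{$L^1$-Comparison principle}\label{Smain}

\begin{theorem}\label{main}
Under the assumptions of Section \ref{Sprem}, let $(u_1,p_1)$ and $(u_2,p_2)$
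be weak solutions of \eqref{pb} with sources $f_1,f_2\in L^1(Q)$. There is
$\kappa\in L^\infty(Q)$, with $\kappa\in\sign^+(u_1-u_2)$ a.e.\ in $Q$, such that
\begin{equation}\label{comp}
\frac d{dt}\int_\Omega(u_1-u_2)^+\le\int_\Omega\kappa\,(f_1-f_2)
\quad\text{in }\D'(0,T).
\end{equation}
Consequently $\frac d{dt}\|u_1-u_2\|_1\le\|f_1-f_2\|_1$ in $\D'(0,T)$. If
$u_1,u_2$ are solutions with $u_1(0)\le u_2(0)$ and $f_1\le f_2$, then
$u_1\le u_2$ a.e.\ in $Q$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{Ig} has the same conclusions. It assumes in addition that
$\HH(\Gamma_D)>0$, that $\nabla\cdot V\in L^\infty(\Omega)$, and that
\[
\liminf_{h\to0}\frac1h\int_{D_h}\xi\,V\cdot(\nu\circ\pi)\ge0
\quad\text{for all }0\le\xi\in L^2(\Omega),
\]
where $\pi$ is the projection onto $\partial\Omega$. It is conjectured there
that the last condition can be dropped.
\end{remark}

\begin{corollary}
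Problem \eqref{pb} has at most one solution $u$ for a given source and initial
datum. This solution is nonnegative if the data are.
\end{corollary}

Let $K=\{\xi\in H^1_D(\Omega):0\le\xi\le1\}$. For $\eps>0$ and
$z\in L^\infty(\Omega)$, set
\[
J_\eps(z,\xi)=\int_\Omega z\,\xi-\frac{\eps^2}2\int_\Omega|\nabla\xi|^2,
\qquad E_\eps(z)=\max_{\xi\in K}J_\eps(z,\xi).
\]
The maximum is attained by the direct method, since $K$ is closed and convex in
$H^1(\Omega)$ and bounded in $L^2(\Omega)$. In the next two lemmas, $z$ is fixed
with $|z|\le2$, and $\ph=\ph_\eps$ is any maximizer. Comparison with $\xi=0$
gives
\begin{equation}\label{energy}
\eps\|\nabla\ph\|_2\le2|\Omega|^{1/2}.
\end{equation}

\begin{lemma}\label{Lobst}
The maximizer has the following properties.
\begin{enumerate}
\item[(i)] If $\eta\in H^1_D(\Omega)$ and $z\eta\ge0$ a.e., then
$\int_\Omega\nabla\ph\cdot\nabla\eta\ge0$.
\item[(ii)] There is a function $g$ with $|g|\le2$ such that
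$z\nabla\ph=g\nabla\ph$ a.e.\ and
\begin{equation}\label{EL}
\eps^2\int_\Omega\nabla\ph\cdot\nabla\eta=\int_\Omega g\,\eta
\quad\text{for all }\eta\in H^1_D(\Omega).
\end{equation}
\item[(iii)] As $\eps\to0$, we have $E_\eps(z)\to\int_\Omega z^+$,
$\int_\Omega(z^+-z\ph_\eps)\to0$ and $\eps\|\nabla\ph_\eps\|_2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in H^1_D(\Omega)$ and $s>0$, let $\xi=\tau(\ph+s\eta)\in K$. Since
$\tau$ is nondecreasing and $1$-Lipschitz, $\xi-\ph$ lies between $0$ and
$s\eta$, and $|\nabla\xi|\le|\nabla\ph+s\nabla\eta|$. Hence
\[
0\ge J_\eps(z,\xi)-J_\eps(z,\ph)
\ge-s\int_\Omega(z\eta)^--s\eps^2\int_\Omega\nabla\ph\cdot\nabla\eta
-\frac{s^2\eps^2}2\int_\Omega|\nabla\eta|^2 .
\]
Dividing by $s$ and letting $s\to0$, we obtain
\[
\eps^2\int_\Omega\nabla\ph\cdot\nabla\eta\ge-\int_\Omega(z\eta)^- .
\]
This proves (i). Applied to $\pm\eta$, it also gives
$|\eps^2\int_\Omega\nabla\ph\cdot\nabla\eta|\le2\|\eta\|_1$. By
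$L^1$--$L^\infty$ duality, \eqref{EL} holds for some $g$ with $|g|\le2$.

Now take $\eta=\zeta\ph(1-\ph)$ with $\zeta\in\D(\Omega)$. Then
$\ph+s\eta\in K$ for small $s$ of either sign, so $\int_\Omega(z-g)\eta=0$. Thus
$g=z$ a.e.\ on $[0<\ph<1]$. Elsewhere $\nabla\ph=0$ a.e., and (ii) follows.

Finally, $\liminf_{\eps\to0}E_\eps(z)\ge\sup_{\xi\in K}\int_\Omega z\xi
=\int_\Omega z^+$, because $1_{[z>0]}$ is an $L^1$-limit of elements of $K$. On
the other hand,
\[
\int_\Omega z^+-E_\eps(z)=\int_\Omega(z^+-z\ph_\eps)
+\frac{\eps^2}2\int_\Omega|\nabla\ph_\eps|^2,
\]
and both terms on the right are nonnegative. This gives (iii).
\end{proof}

\begin{lemma}\label{Ldrift}
Let $I_\eps=\int_\Omega z\,V\cdot\nabla\ph_\eps$. Then $I_\eps\le C$ for
$\eps\le r_0/3$, and $\limsup_{\eps\to0}I_\eps\le0$.
\end{lemma}

\begin{proof}
Since $\ph$ may be singular on the interface $S$, we cut $V$ off there. Set
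\[
\rho=d(\cdot,S),\qquad U_r=\Omega\cap[\rho<r],\qquad \chi=\tau(\rho/\eps-1),
\]
\[
\omega_\eps=\eps^{-1}|U_{3\eps}|^{1/2}\,\|V\|_{L^2(U_{3\eps})} .
\]
(If $S=\emptyset$, then $\chi=1$ and $\omega_\eps=0$.) In normal coordinates we
see that $|U_r|\le Cr\,\HH(\partial\Omega\cap[\rho<2r])$. By \eqref{strip} and
\eqref{HS}, it follows that $\omega_\eps\le C$ and $\omega_\eps\to0$.

\smallskip
\emph{Away from the interface.} If $\rho(x)\ge\eps$, the connected set
$\partial\Omega\cap B(x,\eps)$ misses $S$, so it lies in $\Gamma_D$ or in
$\Gamma_N$. By \eqref{EL} and \eqref{grad}, $\ph$ is of class $H^2\cap\C^1$ in a
neighbourhood of $[\rho\ge\eps]$ in $\overline\Omega$, and
\begin{equation}\label{lip}
\eps|\nabla\ph|\le C\quad\text{on }[\rho\ge\eps].
\end{equation}
Put $W=\chi V$ and $X=\frac12|\nabla\ph|^2W-(W\cdot\nabla\ph)\nabla\ph$. Then
$X\in W^{1,1}(\Omega)^N$, and the product rule gives Rellich's identity
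\begin{equation}\label{rellich}
-\Delta\ph\;W\cdot\nabla\ph=\nabla\cdot X+(DW\,\nabla\ph)\cdot\nabla\ph
-\tfrac12|\nabla\ph|^2\,\nabla\cdot W .
\end{equation}
On $\Gamma_D\setminus S$ the gradient of $\ph$ is normal, so
$X\cdot\nu=-\frac12|\nabla\ph|^2\,W\cdot\nu\le0$. On $\Gamma_N\setminus S$ both
$\nabla\ph$ and $W$ are tangent, so $X\cdot\nu=0$. Therefore
$\int_\Omega\nabla\cdot X\le0$. Using Lemma \ref{Lobst}(ii), and then
\eqref{lip} and $|\nabla\chi|\le\eps^{-1}1_{U_{2\eps}}$, we get
\begin{align*}
\int_\Omega\chi z\,V\cdot\nabla\ph
&=-\eps^2\int_\Omega\Delta\ph\;W\cdot\nabla\ph
\le C\int_\Omega\eps^2|\nabla\ph|^2\big(\chi|DV|+|V||\nabla\chi|\big)\\
&\le C\eps\|\nabla\ph\|_2\,\|DV\|_2+C\omega_\eps .
\end{align*}

\emph{Near the interface.} For a measurable set $A\subset\Omega$, take
$\eta=\zeta^2\ph$ in \eqref{EL}, with $\zeta=(1-d(\cdot,A)/\eps)^+$. Young's
inequality gives
$\frac{\eps^2}2\int\zeta^2|\nabla\ph|^2\le\int(2\zeta^2+2\eps^2|\nabla\zeta|^2)$,
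whence
\begin{equation}\label{cacc}
\eps^2\int_A|\nabla\ph|^2\le8\,\big|\Omega\cap[d(\cdot,A)<\eps]\big| .
\end{equation}
With $A=U_{2\eps}$, this yields
\[
\int_\Omega(1-\chi)z\,V\cdot\nabla\ph
\le2\|V\|_{L^2(U_{2\eps})}\|\nabla\ph\|_{L^2(U_{2\eps})}\le C\omega_\eps .
\]

Altogether $I_\eps\le C(\eps\|\nabla\ph_\eps\|_2+\omega_\eps)$. We conclude by
\eqref{energy} and Lemma \ref{Lobst}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $w=u_1-u_2$, $q=p_1-p_2$, $f=f_1-f_2$ and $F=\nabla q-wV\in L^2(Q)^N$. Then
$|w|\le2$, and $wq\ge0$ because $\sign$ is monotone. By the weak formulation,
$w$ has a representative that is weakly continuous from $[0,T]$ to
$L^2(\Omega)$, with $|w(t)|\le2$ for every $t$ and
\begin{equation}\label{weak}
\int_\Omega\big(w(t)-w(s)\big)\xi=\int_s^t\!\!\int_\Omega(f\xi-F\cdot\nabla\xi)
\quad\text{for all }s,t\in[0,T],\ \xi\in K .
\end{equation}

Let $\ph_\eps(t)$ be a maximizer of $J_\eps(w(t),\cdot)$. It can be chosen
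measurably in $t$. Indeed, by \eqref{energy} and the weak continuity of $w$, the
pairs $(t,\ph)$ with $\ph$ a maximizer at time $t$ form a compact subset of
$[0,T]\times L^2(\Omega)$, and such a set admits a Borel selection. (If $\Omega$
is connected and $\HH(\Gamma_D)>0$, the maximizer is unique, hence continuous
in $t$.)

Let $e(t)=E_\eps(w(t))$. Since $\ph_\eps(t)$ is a competitor at time $s$,
\begin{equation}\label{env}
e(t)-e(s)\le\int_\Omega\big(w(t)-w(s)\big)\ph_\eps(t)
\quad\text{for all }s,t\in[0,T].
\end{equation}
By \eqref{weak} and \eqref{energy}, the right side is at most
$|\int_s^t(\|f\|_1+C\eps^{-1}\|F\|_2)|$. This bound is symmetric in $s$ and $t$,
so $e$ is absolutely continuous. Almost every $t$ is a point of
differentiability of $e$ and a Lebesgue point of $f:(0,T)\to L^1(\Omega)$ and of
$F:(0,T)\to L^2(\Omega)^N$. At such a point, divide \eqref{env} by $t-s$ and let
$s\uparrow t$, using \eqref{weak} with the fixed function $\xi=\ph_\eps(t)$:
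\[
e'(t)\le\int_\Omega f\ph_\eps-\int_\Omega\nabla q\cdot\nabla\ph_\eps
+\int_\Omega w\,V\cdot\nabla\ph_\eps .
\]
By Lemma \ref{Lobst}(i), $\int_\Omega\nabla q\cdot\nabla\ph_\eps\ge0$ for a.e.\
$t$. Hence, for $0\le s\le t\le T$,
\begin{equation}\label{approx}
E_\eps(w(t))-E_\eps(w(s))\le\int_s^t\!\!\int_\Omega f\ph_\eps
+\int_s^t\!\!\int_\Omega w\,V\cdot\nabla\ph_\eps .
\end{equation}

Along a subsequence of $\eps=2^{-n}$, the functions $\ph_\eps$ converge
weakly-$*$ in $L^\infty(Q)$ to some $\kappa$ with $0\le\kappa\le1$. By Lemma
\ref{Lobst}(iii) and dominated convergence, $\int_Q(w^+-w\kappa)=0$. This means
that $\kappa\in\sign^+(w)$ a.e. By Lemma \ref{Ldrift} and Fatou's lemma, the last
term in \eqref{approx} has nonpositive upper limit. Using Lemma
\ref{Lobst}(iii) on the left side, we obtain
\begin{equation}\label{final}
\int_\Omega w(t)^+\le\int_\Omega w(s)^++\int_s^t\!\!\int_\Omega\kappa f
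\quad\text{for all }0\le s\le t\le T,
\end{equation}
which implies \eqref{comp}. Since $\kappa f\le f^+$, exchanging the two
solutions and adding gives the contraction inequality. The last assertion is
\eqref{final} with $s=0$.
\end{proof}

\section{Extensions, comments and remarks}\label{Srem}

\begin{enumerate}
\item The graph $\sign$ entered only through the boundedness of $w$ and the
inequality $wq\ge0$. The bound $2$ can always be reached by scaling $(w,q,f)$.
Theorem \ref{main} therefore holds for bounded weak solutions with any monotone
graph in place of $\sign$, for instance for the porous medium and Stefan
problems with drift. The pure Neumann case $\Gamma_D=\emptyset$ is included.

\item Inequality \eqref{final} holds at $s=0$ for the weakly continuous
representative. So uniqueness also holds when the initial datum is attained
only weakly, as in \cite[Corollary 1]{Ig}. Existence is deduced from the
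comparison principle by semigroup theory in \cite[Section 3]{Ig}, and we do not
revisit it.

\item We use no intermediate result of \cite{Ig}, and one of them needs
correction. In the arXiv version, Lemma 3 and Proposition 2 together assert, for
any two weak solutions, that
\[
\partial_tw^+-\Delta(p_1^++p_2^-)+\nabla\cdot(w^+V)\le\kappa(f_1-f_2)
\quad\text{in }\D'(Q).
\]
Take $\Gamma_D=\partial\Omega$, $V=0$, $u_1=u_2=1$, $f_1=f_2=1$, and
$p_1=p_2=p\ge0$, where $p\in H^1_0(\Omega)$ solves $-\Delta p=1$. The inequality
then reads $1\le0$. The proof above shows that the theorem itself is unaffected.
\end{enumerate}

\section{Appendix}

We show that Theorem \ref{main} holds for every measurable partition of
$\partial\Omega$. Assumption \eqref{HS} was used only in Lemma \ref{Ldrift}, so
it suffices to prove that lemma without it, along $\eps=\eps_n=2^{-n}$. Write
$\ph_n=\ph_{\eps_n}$. For $y\in\partial\Omega$ and $a\in\R^N$, set
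\[
b_y(a)=\tfrac12|a|^2\,V(y)\cdot\nu(y)-(V(y)\cdot a)(\nu(y)\cdot a).
\]

\emph{Step 1: reduction to the boundary.} Fix $0<\delta<1/2$, and this time take
$\chi=\tau\big(d(\cdot,\partial\Omega)/(\delta\eps)-1\big)$. By \eqref{strip},
and by \eqref{cacc} with $A=D_\eps$,
\[
\int_\Omega(1-\chi)z\,V\cdot\nabla\ph\le C(\delta\eps)^{1/2}\eps^{-1/2}
=C\sqrt\delta .
\]
On the support of $\chi$, the interior case of \eqref{grad} gives
$\eps|\nabla\ph|\le C/\delta$. Multiply \eqref{rellich} by $\eps^2$ and
integrate, with the compactly supported field $W=\chi V$. The terms containing
$DV$ are at most $C\delta^{-1}\eps\|\nabla\ph\|_2$, and those containing
$\nabla\chi$ are at most $C\delta^{-2}$. Taking $\delta=1/4$ proves
$I_\eps\le C$. Next, write the terms containing $\nabla\chi$ in normal
coordinates, and use that $V(y-r\nu(y))\to V(y)$ in $L^2(\partial\Omega)$ as
$r\to0$. For fixed $\delta$, this gives
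\[
I_{\eps_n}\le C\sqrt\delta+o(1)+\int_{\partial\Omega}\frac1\delta
\int_\delta^{2\delta}b_y\big(a_n(y,s)\big)\,ds\,d\HH(y),
\]
where $a_n(y,s)=\eps_n\nabla\ph_n(y-s\eps_n\nu(y))$. Here
$|b_y(a_n)|\le C\delta^{-2}|V(y)|$. By Fatou's lemma, followed by $\delta\to0$,
it remains to prove that
\begin{equation}\label{claim}
\limsup_{n\to\infty}b_y\big(a_n(y,s)\big)\le C\sqrt s\,|V(y)|
\quad\text{for a.e.\ }y\text{ and all }s\in(0,1).
\end{equation}

\emph{Step 2: choice of $y$.} Let $\theta=\sum c_n\ph_n\in H^1_D(\Omega)$, with
$c_n>0$ so small that the series converges in $H^1\cap L^\infty$. Let
$Z\subset\partial\Omega$ be the zero set of the trace of $\theta$. Every $\ph_n$
vanishes a.e.\ on $Z$. By \eqref{HV}, $V\cdot\nu\ge0$ a.e.\ on $Z$ and
$V\cdot\nu=0$ a.e.\ outside $Z$. Almost every $y\in\partial\Omega$ is a Lebesgue
point of $\theta|_{\partial\Omega}$ and of $1_Z$, and satisfies
\[
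\eps_n^{2-N}\int_{\Omega\cap B(y,R\eps_n)}|\nabla\theta|^2\to0
\quad\text{for every }R\in\mathbb N .
\]
Indeed, by Fubini's theorem, the integral of this quantity over
$y\in\partial\Omega$ is $O(\eps_n)$, which is summable. Fix such a point $y$.

\smallskip
\emph{Step 3: blow-up at $y$.} Let $H=\{x:x\cdot\nu(y)<0\}$. Let $\Psi$ be a
$\C^2$ chart mapping $H$ near $0$ onto $\Omega$ near $y$, with $\Psi(0)=y$ and
$D\Psi(0)=I$. Set $\Phi_n(x)=\ph_n(\Psi(\eps_nx))$ and
$\theta_n(x)=\theta(\Psi(\eps_nx))$. By Step 2 and Poincar\'e's inequality,
$\theta_n$ tends to the constant $\theta(y)$ in $H^1_{loc}(\overline H)$.

The sequence $\Phi_n$ is bounded in $H^1_{loc}(\overline H)$ by \eqref{cacc}. It
is precompact in $\C^1_{loc}(H)$ by the classical interior estimate
\begin{equation}\label{holder}
\|v\|_{\C^{1,1/2}(B_1)}\le
C\big(\|v\|_{L^\infty(B_2)}+\|\Delta v\|_{L^\infty(B_2)}\big),
\end{equation}
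applied to dilations of $\ph_n$. In the new variables, the coefficient matrix of
\eqref{EL} tends to $I$ locally uniformly. So any subsequential limit $\Phi$
satisfies $0\le\Phi\le1$ and $-\Delta\Phi=G$ in $H$, with $|G|\le2$. Along that
subsequence, $a_n(y,s)\to\nabla\Phi(-s\nu(y))$. There are two cases.
\begin{itemize}
\item If $y\in Z$, then $Z$ has density one at $y$, so $\Phi$ has zero trace on
$\partial H$. We extend $\Phi$ by odd reflection.
\item If $y\notin Z$, test the rescaled equation with $\theta_n\eta$, where
$\eta\in\D(\R^N)$. This is allowed because $\theta\in H^1_D(\Omega)$. Passing to
the limit and dividing by $\theta(y)>0$ gives
$\int_H\nabla\Phi\cdot\nabla\eta=\int_HG\eta$. We extend $\Phi$ by even
reflection.
\end{itemize}
In both cases $|\Phi|\le1$ and $|\Delta\Phi|\le2$ in $\R^N$. By \eqref{holder},
$|\nabla\Phi|\le C$ and $|\nabla\Phi(-s\nu(y))-\nabla\Phi(0)|\le C\sqrt s$. In the
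first case $\nabla\Phi(0)$ is normal and $V(y)\cdot\nu(y)\ge0$. In the second,
$\nabla\Phi(0)$ and $V(y)$ are both tangent. Either way
$b_y(\nabla\Phi(0))\le0$, and \eqref{claim} follows. \qed

\end{document}
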